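# Strong Disorder Renormalization of Long Range Antiferromagnetic Quantum Spin Chains: Exact Flow and Finite Temperature Properties at Large Power Exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study randomly placed spins on a line with antiferromagnetic couplings $r^{-\alpha}$. For $\alpha\gg1$, the strong disorder renormalization group has been argued to yield, at any temperature, a power law distribution of couplings of width $2\alpha$. We analyze the limit $\alpha\to\infty$ rigorously, keeping all long range couplings.

First, we show that the flow of the coupling amplitudes is independent of temperature and obeys an exact Master equation. The density of unpaired spins at scale $\Omega$ is $\Omega^{1/\alpha}$ up to constant factors. The distribution, however, is not the proposed power law: the renormalized distances have an exponential tail, which we bound from both sides.

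Next, we prove that in this limit the flow gives the exact Gibbs state, for any anisotropy between the XX and the Heisenberg model. We derive the entropy, the magnetization, and a sum rule for the effective central charge.

## I. Introduction

Spins at random positions with power law interactions occur in doped semiconductors, in Rydberg gases and at diamond surfaces. The main analytical tool for such systems is the strong disorder renormalization group (SDRG) [1,2], together with its extension to excited states, SDRG-X [3,4]. For short range chains it leads to an infinite randomness fixed point. For power law couplings a finite dynamical exponent was found instead, both in Ising chains [5] and in antiferromagnetic chains [6–8].

Kettemann [9,10] formulated the flow in terms of renormalized distances $r$ between adjacent spins, at the RG length $\rho=\Omega^{-1/\alpha}$. His main result for the long range chain is that, for $\alpha\gg2$ and any temperature,

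$$P(r,\Omega)\simeq\frac{\rho^{1/2}}{2r^{3/2}}\,\theta(r-\rho),\qquad P(J=\Omega,\Omega)=\frac1{2\alpha\Omega},\tag{1}$$

with small corrections. This is the strong disorder distribution of width $2\alpha$, on which the recent work [11] also builds. Its derivation involves a closure assumption for non-adjacent couplings and one iteration of the resulting Master equation. It also assumes that second order perturbation theory is accurate.

Here we remove these assumptions in the limit $\alpha\to\infty$ at fixed $\rho$. The long range couplings remain essential in this limit. We prove the second relation in Eq. (1) in integrated form, and we disprove and replace the first. We then show that the flow determines the thermodynamics of the quantum Hamiltonian itself.

*Model.*— We consider spins $S=1/2$ at positions $x_i$, with

$$H=\sum_{l<m}\ell_{lm}^{-\alpha}\left(S^x_lS^x_m+S^y_lS^y_m+\gamma S^z_lS^z_m\right),\qquad \ell_{lm}=x_m-x_l,\tag{2}$$

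and $0\le\gamma\le1$. Ref. [10] treats $\gamma=0$. The gaps $x_{i+1}-x_i$ are independent, with a common density on $[1,\infty)$ that has unbounded support and a finite exponential moment. This includes spins placed at random with a hard core. The spin density is $n_0$, and $k_B=1$. Positive constants $c,C,\kappa$ depend only on the gap distribution.

## II. SDRG-X Method

In each RG step the pair $(i,j)$ with the largest amplitude $|J_{ij}|=\Omega$ is put into one of its four eigenstates and removed. These are the singlet $s=0$, the unentangled triplets $s=1,2$, and the entangled triplet $s=3$. For $\gamma=0$ the remaining couplings become [8,10]

$$\tilde J_{lm}=J_{lm}+\frac1{J_{ij}}\times\begin{cases}-(J_{li}-J_{lj})(J_{im}-J_{jm}),&s=0,\\-(J_{li}J_{jm}+J_{lj}J_{im}),&s=1,2,\\(J_{li}+J_{lj})(J_{im}+J_{jm}),&s=3.\end{cases}\tag{3}$$

Temperature enters through the Boltzmann weights of the four states. We call this procedure the *pair scheme*. For $s=1,2$ it omits couplings to the pseudospin of the degenerate pair [12], to which we return in Sec. IV.

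## III. Long Range Coupling

### A. SDRG-X Rules

We keep a renormalized distance $r_{lm}$ for every pair of surviving spins, starting from $r_{lm}=\ell_{lm}$. Consider the following flow. Remove the pair $(i,j)$ with the smallest distance $\rho=r_{ij}$, and set

$$\tilde r_{lm}=\min\Big(r_{lm},\frac{r_{li}\,r_{jm}}{\rho}\Big)\quad\text{for all } l<i<j<m.\tag{4}$$

All other distances are unchanged.

**Theorem 1.** *For almost every finite chain the following holds.*

*(a) For any sequence of pair states, the order of decimations in the pair scheme and the distances $|J_{lm}|^{-1/\alpha}$ converge, as $\alpha\to\infty$, to those of the flow (4).*

*(b) The spins that survive to scale $\rho$ are exactly those left unpaired by a partial pairing that maximizes $\prod_{\text{pairs}}\rho/\ell_{lm}$.*

The proof is in Appendix A. By (a), the amplitudes do not depend on temperature. Part (b) identifies the surviving spins without any iteration. It relates them to matching with logarithmic cost, which has been studied in other contexts [13,14].

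We call the interval between two adjacent surviving spins a *bond*. It has a true length $\ell$ and a renormalized distance $r$, with $\rho\le r\le\ell$. Appendix A also shows that the removed pair always forms a bond. If that bond has length $\ell$, and its neighbors have renormalized distances $R_L,R_R$, the new bond obeys

$$\min\Big(R_L+\ell+R_R,\frac{R_LR_R}{\rho}\Big)\le\tilde r\le\frac{R_LR_R}{\rho}.\tag{5}$$

In particular, $\tilde r\ge R_L+R_R-\rho$ and $\tilde r>\max(R_L,R_R)$. The flow thus combines the multiplicative rule of the short range chain [2] with an additive rule like that of domain coarsening [15].

### B. Finite Temperature Distribution Function

The distance $\tilde r$ is not a function of $R_L$, $R_R$ and $\rho$ alone. To obtain a closed equation, we label a bond by the list $w$ of all original gaps that it contains.

Let $n(\rho)$ be the density of surviving spins in the infinite chain, and define

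$$\Gamma=\ln\rho,\qquad \tau=\tfrac12\ln(n_0/n).$$

Appendix B shows that the bonds are independent and identically distributed at every $\Gamma$. Their distribution $\mu_\Gamma$, with average $\langle\cdot\rangle$, obeys the exact Master equation

$$d\langle g\rangle=\big\langle g(w_Lww_R)-g(w)\big\rangle_*\,d\tau\tag{6}$$

for any observable $g$. In $\langle\cdot\rangle_*$, the bond $w$ is the one being removed, and its neighbors $w_L,w_R$ are drawn independently from $\mu_\Gamma$. Our main result is the following.

**Theorem 2.** *For the flow (4), and hence at any temperature, there are constants $c,C>0$ such that for all large $\rho$ and all $x\ge1$,*

$$\frac c\rho\le n(\rho)\le\frac1\rho,\tag{7}$$

$$e^{-Cx}\le\mu_\Gamma(r>x\rho)\le2e^{-cx}.\tag{8}$$

The proof is in Appendix C. Since $d\tau=P(\Omega,\Omega)|d\Omega|$, Eq. (7) is equivalent to

$$\int_\Omega^1P(\Omega',\Omega')\,d\Omega'=\frac{\ln(1/\Omega)}{2\alpha}+O(1).$$

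Thus the dynamical exponent is $z=\alpha$, without logarithmic corrections.

Equation (8), in contrast, excludes the distribution in Eq. (1), whose tail is $x^{-1/2}$. The fraction of couplings smaller than $y\Omega$ is not $y^{1/(2\alpha)}$. It lies between $\exp(-Cy^{-1/\alpha})$ and $2\exp(-cy^{-1/\alpha})$.

The discrepancy has a simple cause. The distribution (1) has infinite mean, whereas $\langle r\rangle\le\langle\ell\rangle=1/n$. It arises from a loss term for the coupling $(l,m)$ in the Master equation of Refs. [9,10], although $l$ and $m$ are not adjacent before the step.

The absence of a power law tail is not special to $\alpha=\infty$. For the singlet branch, Appendix E proves the following.

**Proposition 3.** *Let $\alpha>0$ be arbitrary. Apply the singlet rule of Eq. (3) to all $l<i<j<m$, and neglect, as in Refs. [9,10], the renormalization of pairs on the same side of $(i,j)$. Then Eq. (6) is exact, $n\le1/\rho$, and $\mu_\Gamma(r>x/n)\le2e^{-\kappa x}$ for all $x>0$.*

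## IV. Physical Properties

We now turn to the Hamiltonian (2) itself. We set $T=\rho_T^{-\alpha}$ and add a Zeeman term $-bT\sum_iS^z_i$.

**Theorem 4.** *Fix $\rho_T>1$, $b$ and $\gamma\in[0,1]$, and let $\alpha\to\infty$.*

*(a) For almost every finite chain, the Gibbs state converges in trace norm to a product state. The pairs removed by the flow (4) up to $\rho_T$ are singlets, and each surviving spin is in the state $e^{bS^z}/[2\cosh(b/2)]$. For an even number of spins and $b=0$, the ground state converges to the product of all singlets of the flow.*

*(b) Let the thermodynamic limit be taken first. Then the zero field entropy and the magnetization per unit length converge in mean to*

$$\mathcal S=n(\rho_T)\ln2,\qquad \mathcal M=\tfrac12\,n(\rho_T)\tanh(b/2).\tag{9}$$

The proof, in Appendix D, controls all orders of perturbation theory, including the multi-spin terms.

*Magnetic Susceptibility.*— The slope of the limiting magnetization curve gives $T\chi=n(\rho_T)/4$. By Eq. (7),

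$$\frac c4\,T^{1/\alpha}\le T\chi\le\frac14\,T^{1/\alpha},$$

and the entropy obeys the corresponding bounds. Both quantities are independent of $\gamma$.

Ref. [10] finds an additional Curie term, proportional to $1/(\alpha T)$. It vanishes in our limit, so Theorem 4 does not test it. We note, however, that it is obtained by integrating $d\tau$, while the number of pairs formed per unit length is $n\,d\tau$.

*Entanglement Entropy.*— Consider a block of length $L$ in the ground state, taking first $\alpha\to\infty$ and then the thermodynamic limit. Counting the singlets with exactly one end in the block gives the average entropy

$$S_L=2\ln2\int n\,\langle\min(\ell,L)\rangle_*\,d\tau.$$

Scales $\rho>L$ contribute at most $Ln(L)\ln2\le\ln2$. For $\rho\le L$ we have $\min(\ell,L)\ge\rho$, so Eq. (7) implies $S_L\ge c\ln L$ for large $L$.

Next, Eq. (6) gives $d(n\langle\ell^3\rangle)\ge6\langle\ell^2\rangle_*d\tau$, and Eq. (C2) below gives $n\langle\ell^3\rangle\le C/n^2$. Summing over unit intervals of $\tau$, we find $\int_{\rho\le L}n\langle\ell^2\rangle_*d\tau=O(L)$. Since $\ell-\min(\ell,L)\le\ell^2/L$, we may replace $\min(\ell,L)$ by $\ell$ with a bounded error.

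Finally, let $v=\langle\ell^2\rangle/\langle\ell\rangle^2-1$ be the relative variance of the spacing of the surviving spins. It is bounded by Eq. (C2), and Eq. (6) yields

$$dv=(4n\langle\ell\rangle_*-2v)\,d\tau.$$

With $\tau(L)=\frac12\ln L+O(1)$, we obtain the sum rule

$$S_L=\frac{\bar c}{3}\ln L+O(1),\qquad\bar c=\frac32\,\bar v\ln2.\tag{10}$$

Here $\bar v$ is the average of $v$ over $\tau$ up to $\rho=L$, and it stays between two positive constants. The short range fixed point has $v=2/3$ [2], which reproduces $\bar c=\ln2$ [16]. The long range chain has this value, used in Refs. [7,9,10], only if $\bar v\to2/3$. We have not computed $\bar v$.

*Excited States.*— In the pair scheme, a pair formed at $\rho>\rho_T$ is entangled with probability $1/2$. Hence $S_L(T)=\frac12(S_L+S_{\rho_T})+O(1)$ for $L\ge\rho_T$. The coefficient of the logarithm is halved at every positive temperature, as in the short range chain [4].

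This statement cannot be transferred to exact excited eigenstates, even for $\alpha\to\infty$. Take $\gamma=0$ and four spins $i,j,l,m$ at positions $0,1,3,10$. With $(i,j)$ in the state $\uparrow\uparrow$, the pair scheme predicts two Bell states of $(l,m)$.

The sector with one down spin is a four-site hopping problem. Eliminating $i$ and $j$ gives, to leading order, the site energies $-6^{-\alpha}$ at $l$ and $-90^{-\alpha}$ at $m$, and the hopping $7^{-\alpha}/2$ between them. The detuning dominates, so both eigenstates tend to unentangled states. The pseudospin terms of Ref. [12] are therefore not negligible at large $\alpha$. They do not affect Theorem 4.

## V. Conclusions

In the limit of large power exponent, the SDRG of the long range chain gives the exact Gibbs state and obeys an exact Master equation. The scaling $n\sim\Omega^{1/\alpha}$ holds up to constant factors. The distribution of width $2\alpha$ has to be replaced by one with an exponential tail in the renormalized distance.

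Three questions remain open. We have bounded the rescaled distribution uniformly, but have not shown that it converges to a unique fixed point. Our results for the quantum Hamiltonian do not cover $T\to0$ at fixed finite $\alpha$. Finally, the entanglement of exact excited states requires a flow that includes the pseudospins.

## Appendix A: Properties of the RG Rule

*Monotonicity.*— We claim that $r_{lm}$ increases strictly when the interval $[l,m]$ is enlarged. This holds initially. Let $l<m'<m$, and remove $(i,j)$.

- If the pair lies in $[l,m']$, both arguments of the minimum in Eq. (4) are larger for $m$ than for $m'$.
- If it lies between $m'$ and $m$, then $\tilde r_{lm}\ge\min(r_{lm},r_{li})>r_{lm'}$.
- Otherwise neither distance changes.

The left end is treated in the same way. Hence the closest pair is always adjacent, and $\tilde r>\max(R_L,R_R)$.

*Absence of ties.*— Each $r_{lm}$ is a ratio of products of bare distances inside $[l,m]$, homogeneous of degree one. Different bonds depend on disjoint sets of gaps. The second argument in Eq. (4) contains an uncancelled bare distance from $i$ to a spin on its left, while the first contains no distance to $i$. Thus ties between bonds, or between the two arguments, have probability zero. By homogeneity, the distribution of $r$ has no atoms.

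*Proof of Eq. (5).*— The upper bound is part of Eq. (4). For the lower bound we show that any four surviving spins $l<p<q<m$ satisfy

$$r_{lm}\ge\min\big(r_{lp}+\ell_{pq}+r_{qm},\;r_{lp}r_{qm}/\rho\big).\tag{A1}$$

This holds initially. The right side does not increase when $\rho$ grows or when distances are renormalized. It therefore suffices to bound the new candidate $r_{li}r_{jm}/\rho$ when a pair $(i,j)$ inside $[l,m]$ is removed.

If the pair lies between $p$ and $q$, the candidate exceeds $r_{lp}r_{qm}/\rho$ by monotonicity. If it lies between $l$ and $p$, multiply Eq. (A1) for $j<p<q<m$ by $r_{li}/\rho\ge1$, and use $r_{li}r_{jp}/\rho\ge\tilde r_{lp}$. The remaining case is symmetric. Taking $(p,q)$ to be the pair removed next gives Eq. (5).

*Proof of Theorem 1(a).*— Assume that each $|J_{lm}|$ is $r_{lm}^{-\alpha}$ up to factors bounded in $\alpha$. For $l<i<j<m$, monotonicity shows that the leading correction in Eq. (3) is $\pm J_{li}J_{jm}/J_{ij}$, for all four states. It cannot cancel $J_{lm}$, because there are no ties.

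For $l<m<i$, each correction has a renormalized distance of at least $r_{li}r_{mi}/\rho>r_{lm}$, and is negligible. The same holds on the right of the pair. This reproduces Eq. (4) and the assumption.

*Proof of Theorem 1(b).*— Fix the final scale $\rho_f$. Let $F(r)$ be the maximum of $\prod\rho_f/r_{lm}$ over partial pairings, and let $(i,j)$ be the closest pair, with $\rho=r_{ij}<\rho_f$.

An optimal pairing contains either $(i,j)$, or two pairs $(l,i)$ and $(j,m)$ with $l<i<j<m$. Indeed, by monotonicity every other arrangement can be improved:

- If at most one of $i,j$ is paired, use $(i,j)$ instead.
- If their partners $l,m$ lie on the same side, use $(i,j)$ and $(l,m)$.
- If their two pairs cross over $[i,j]$, exchange the partners.

Deleting $(i,j)$, or replacing $(l,i),(j,m)$ by $(l,m)$, leaves the unpaired spins unchanged. It also shows that $F(r)\le(\rho_f/\rho)F(\tilde r)$.

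Conversely, an optimal pairing for $\tilde r$ has at most one pair with $\tilde r<r$. Two such pairs $(l,m)$ and $(l',m')$ would be improved by $(l,l')$ and $(m,m')$. The replacement can therefore be reversed, and equality holds.

Each RG step thus maps optimal pairings to optimal pairings with the same unpaired spins. Once all distances exceed $\rho_f$, only the empty pairing is optimal. ∎

## Appendix B: Derivation of the Master Equation

The argument follows the renewal structure known for the short range flow and for coalescence processes [2,15,17]. It applies here because the distance $r(w)$ of a bond depends only on the gaps inside it.

A bond containing a gap larger than $\rho$ is not removed before scale $\rho$. Such gaps cut the infinite chain into finite clusters, so the flow is well defined. Two consecutive gaps of this kind enclose a surviving spin, so $n>0$.

Let $\mathcal W_\Gamma$ be the set of finite lists of gaps that, when evolved alone up to $\Gamma$, lose all inner spins and keep both end spins. Let $\nu$ be the product distribution of the gaps, summed over the length of the list.

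As long as a spin survives, the bonds on its two sides evolve independently. Consider the event that a given spin survives and is followed by the bonds $w_1,\dots,w_k$. It is the intersection of the following events, which concern disjoint sets of gaps:

- the half chain on the left keeps its end spin;
- each $w_t$ belongs to $\mathcal W_\Gamma$;
- the half chain on the right of $w_k$ keeps its end spin.

The probabilities of the first and last events multiply to the survival probability of a spin. Conditioned on survival, the bonds are therefore independent, and $\mu_\Gamma$ is the restriction of $\nu$ to $\mathcal W_\Gamma$.

A list $w$ leaves $\mathcal W_\Gamma$ at $\Gamma=\ln r(w)$. A composite list enters when its last inner bond $w$ is removed. It then has a unique form $w_Lww_R$ with $w_L,w_R\in\mathcal W_\Gamma$, and every such triple enters.

This is Eq. (6), with $d\tau$ the $\nu$-measure of the lists that leave during $d\Gamma$. Since $r$ has no atoms, $\tau$ is continuous. There are $n\,d\tau$ removals per unit length, so $dn=-2n\,d\tau$.

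## Appendix C: Bounds on the Solution of the Master Equation

The upper bound in Eq. (7) follows from $1/n=\langle\ell\rangle\ge\rho$. For the lower bound, we show that the flow slows down whenever $\langle\ell\rangle\gg\rho$. We write $\lambda=\ln r$ and $\zeta=\lambda-\Gamma\ge0$.

**1. Weak bonds accumulate.** For $\Gamma\le A$, let $p_A(\Gamma)=\mu_\Gamma(\lambda>A)$, so that $p_A(A)=1$. A new bond has $\lambda>A$ if one of the two neighbors does. Equation (6) gives $p_A\,d\tau\le dp_A\le d\tau$. With $\Delta\tau=\tau(A)-\tau(\Gamma)$, it follows that

$$1-\Delta\tau\le p_A(\Gamma)\le e^{-\Delta\tau},\qquad\int_\Gamma^Ap_A\,d\tau\le1.\tag{C1}$$

**2. Lengths have exponential tails.** We show that, for some $\kappa>0$ and all $\Gamma$,

$$n\langle\ell\,e^{\kappa n\ell}\rangle\le2.\tag{C2}$$

The function $\Psi(s)=n\langle\ell e^{s\ell}\rangle$ is the average of $e^{s\ell}$ for the bond that covers a fixed point. Divide the flow up to $\Gamma$ into stages in which $\tau$ grows by $1/2$, the last one possibly shorter.

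At the start of a stage, call a bond *safe* if its $\lambda$ exceeds the final scale of that stage. By Eq. (C1), this has probability at least $1/2$. A spin between two safe bonds survives the stage.

On each side of the covering bond, group the bonds into consecutive pairs. During the stage, the covering bond grows on that side by at most the length $X$ up to and including the first pair of two safe bonds.

Let $G=\langle e^{s\ell}\rangle$. Let $a\ge1/4$ be the part of $G^2$ that comes from safe pairs. Summing the geometric series gives

$$\overline{e^{sX}}=\frac a{a-(G^2-1)}\le\frac1{1-4(G^2-1)},$$

provided that $4(G^2-1)<1$.

Suppose that $\Psi\le2$ and $s\langle\ell\rangle\le1/40$. Then $G-1\le s\langle\ell\rangle\Psi\le2s\langle\ell\rangle$, so $4(G^2-1)\le20s\langle\ell\rangle\le1/2$. Hence $\overline{e^{sX}}\le e^{40s\langle\ell\rangle}$, and the stage multiplies $\Psi$ by at most $e^{80s\langle\ell\rangle}$.

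The values of $\langle\ell\rangle$ at the starts of the stages grow by factors $e$, so their sum is at most $2/n(\Gamma)$. Put $s=\kappa n(\Gamma)$. Choose $\kappa\le1/40$ so that the initial function obeys $\Psi(\kappa n_0)e^{160\kappa}\le2$. Induction over the stages proves Eq. (C2).

It follows that $G\le2$ and $\langle\ell^2\rangle\le\langle\ell\rangle^2/\kappa$. The Markov and Paley–Zygmund inequalities then give

$$\mu_\Gamma(\ell>x/n)\le2e^{-\kappa x},\qquad\mu_\Gamma(\ell>\langle\ell\rangle/2)\ge\kappa/4.\tag{C3}$$

**3. The distribution cannot concentrate.** Let $x>0$, $x'=\min(x,\ln2)$ and $A=\Gamma+x$. At any scale up to $\Gamma$, Eq. (5) shows that two neighbors with $\lambda>A$ produce a bond with $\lambda>A+x'$. Thus $dp_{A+x'}\ge p_A^2\,d\tau\ge p_A^2\,dp_A$. Integration gives

$$\mu_\Gamma(\zeta>x+x')\ge\tfrac13\left[\mu_\Gamma(\zeta>x)^3-\mu_0(r>\rho)^3\right].\tag{C4}$$

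The last term vanishes as $\Gamma\to\infty$. From now on we take $\Gamma$ so large that $\mu_0(r>\rho)\le1/4$.

For $\delta\le1/2$, call $\Gamma$ *$\delta$-good* if $\mu_\Gamma(\zeta>\delta)\ge1/2$. At such a scale there is a median $\zeta_m\ge\delta$, and Eq. (C4) gives $\mu_\Gamma(\zeta>\zeta_m+\delta)\ge1/28$.

**4. The key estimate.** Let $\Gamma_0$ be $\delta$-good, $K\ge1$ and $A=\Gamma_0+K$. Call a step in $[\Gamma_0,A]$ *exceptional* if $\tilde r\le e^A$ and $\tilde r\ne R_LR_R/\rho$. By Eq. (5), such a step has

$$3\rho\le R_L+\ell+R_R\le e^A.\tag{C5}$$

Let $\varepsilon$ be the integral over $\tau$ of the probability of an exceptional step. We claim that

$$\varepsilon\le10^{-5}\,\frac{\delta^2}{K^2}\quad\Longrightarrow\quad\tau(A)-\tau(\Gamma_0)\le8+2\ln\frac K\delta.\tag{C6}$$

Put $\phi=(\Gamma-\Gamma_0)/K$, and assign to each bond a number $u$ with $|u|\le1$:

- $u=e^{i(\lambda-\Gamma_0)/K}$ if $\lambda\le A$;
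- $u=0$ if $\lambda>A$ and the bond is present at $\Gamma_0$;
- $u=u_Lu_Re^{-i\phi}$ if $\lambda>A$ and the bond is created later, at scale $\Gamma$.

The removed bond has $u=e^{i\phi}$. The new bond has $u=u_Lu_Re^{-i\phi}$ in every step that is not exceptional. For $\xi=\langle u\rangle$, Eq. (6) therefore reads

$$d\xi=(\xi^2e^{-i\phi}-e^{i\phi})\,d\tau+d\eta,\qquad|d\eta|\le2\,d\varepsilon.$$

Bonds with $\lambda\le A$ have $\mathrm{Re}(ue^{-i\phi})\ge\cos1>1/2$. Hence $B=1-|\xi|^2$ obeys

$$dB\ge2B\,\mathrm{Re}(\xi e^{-i\phi})\,d\tau-4\,d\varepsilon\ge B(1-3p_A)\,d\tau-4\,d\varepsilon.$$

By Eq. (C1), $I=\int_{\Gamma_0}^\Gamma(1-3p_A)\,d\tau\ge\tau(\Gamma)-\tau(\Gamma_0)-3\ge-3$. Integrating $d(Be^{-I})\ge-4e^3d\varepsilon$ and using $B\le1$, we get

$$e^{3-\tau(A)+\tau(\Gamma_0)}\ge B(\Gamma_0)-4e^3\varepsilon.$$

Now $B(\Gamma_0)$ is the average of $1-\mathrm{Re}(u\bar u')\ge0$ over two independent bonds. With probability at least $1/28$, one of them has $\zeta\le\zeta_m$ and the other has $\zeta>\zeta_m+\delta$. Then either $u\bar u'=0$, or the two phases differ by an angle between $\delta/K$ and $1$. In both cases $1-\mathrm{Re}(u\bar u')\ge\delta^2/(3K^2)$.

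Thus $B(\Gamma_0)\ge\delta^2/(84K^2)$. Under the hypothesis of Eq. (C6), $B(\Gamma_0)-4e^3\varepsilon\ge\delta^2/(100K^2)$, which proves the claim.

**5. The rate of the flow is bounded.** Let $\Delta_k$ be the increase of $\tau$ on $[k/2,(k+1)/2]$. Split this interval into $\lfloor2\Delta_k\rfloor+1$ equal parts. On one of them $\tau$ increases by at most $1/2$. By Eq. (C1), its left end $\Gamma_0$ is $\delta$-good with $\delta=1/(4\Delta_k+2)$.

Apply Eq. (C6) with $K=1$. There are no exceptional steps, by Eq. (C5) and $e<3$. Since $[\Gamma_0,\Gamma_0+1]$ contains the next interval,

$$\Delta_{k+1}\le8+2\ln(4\Delta_k+2).$$

The right side is below $17$ for $\Delta_k\le17$, and below $\Delta_k-1/2$ otherwise. Hence $\Delta_k\le17$ for all large $k$, and each of these intervals contains a $(1/70)$-good scale.

**6. Proof of Eq. (7).** Consider $Q$ consecutive windows of length $200$, starting at a large integer $t$ and ending at $E=t+200Q$.

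In each window, apply Eq. (C6) from a $(1/70)$-good scale in its first half unit. If its exceptional weight is at most $\varepsilon_0=10^{-5}/14000^2$, then $\tau$ grows in that window by at most $17+8+2\ln14000<50$. In any case it grows by at most $6800$.

Suppose that $\langle\ell\rangle\ge2e^E$ at scale $t$. Let $\sigma=\mu_\Gamma(\ell>e^E)$, so that $\sigma\ge\kappa/4$ at $t$ by Eq. (C3). Call a bond *short* if $\ell\le e^E$. Removing a short bond next to a long one creates a long bond, so

$$d\sigma\ge\sigma\,\mathrm{Prob}_*(\ell\le e^E)\,d\tau.$$

The total weight of removals of short bonds is therefore at most $\ln(4/\kappa)$. By Eq. (C5), every exceptional step removes a short bond. Hence at most $\ln(4/\kappa)/\varepsilon_0$ windows have $\varepsilon>\varepsilon_0$, and

$$\tau(E)-\tau(t)\le50Q+6800\ln(4/\kappa)/\varepsilon_0\le100Q$$

for a sufficiently large constant $Q$.

Now let $y=\ln(\langle\ell\rangle/\rho)=2\tau-\Gamma-\ln n_0$. We have shown that $y(E)\le y(t)$ whenever $y(t)\ge200Q+\ln2$. By step 5, $y$ can increase only by a bounded amount within $[t,E]$. Iterating, we conclude that $y$ is bounded above, which is Eq. (7).

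**7. Proof of Eq. (8).** The upper bound follows from Eqs. (C3) and (7), since $r\le\ell$.

For the lower bound, Eq. (7) provides a constant $t_0$ with $\tau(\Gamma)-\tau(\Gamma-t_0)\ge1$. Choose a $(1/70)$-good scale $\Gamma_0\in[\Gamma-t_0-1,\Gamma-t_0]$, and let $\rho=e^\Gamma$.

By Eq. (C1), $\mu_{\Gamma_0}(r\le\rho)\ge1/2$. A bounded number of applications of Eq. (C4) gives $\mu_{\Gamma_0}(\zeta>t_0+2)\ge c_1>0$ for large $\Gamma$. Such bonds have $r>2\rho$.

Join $k+1$ bonds of the second kind, separated by $k$ bonds of the first kind. By scale $\Gamma$ they have merged into one bond. In each merger $\tilde r-\rho\ge(R_L-\rho)+(R_R-\rho)$, so the final bond has $r>(k+2)\rho$. Since $\mu_\Gamma$ is a restriction of the product measure $\nu$,

$$\mu_\Gamma\big(r>(k+2)\rho\big)\ge c_1(c_1/2)^k.$$

This completes the proof of Theorem 2. ∎

## Appendix D: Convergence of the Gibbs State

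*Form of the Hamiltonian.*— Consider a finite chain at some step of the flow (4), with closest pair $(i,j)$ and $\Gamma=\ln r_{ij}$. Put $\zeta_{lm}=\ln r_{lm}-\Gamma$, which is positive except for $\zeta_{ij}=0$. Define

$$Z(l,m)=\min_{l=k_0<\dots<k_p=m}\ \sum_{t=1}^p\zeta_{k_{t-1}k_t},$$

where the $k_t$ are surviving spins. By monotonicity, if some intervals cover $[l,m]$, their values of $Z$ add up to at least $Z(l,m)$.

We show by induction that, up to a constant, the exact effective Hamiltonian is

$$H=\sum_{l<m}h_{lm}+R,\qquad h_{lm}=J^x_{lm}(S_l^xS_m^x+S_l^yS_m^y)+J^z_{lm}S^z_lS^z_m,\tag{D1}$$

with the following properties:

1. $0\le J^z_{lm}\le J^x_{lm}$, and $J^x_{lm}r_{lm}^\alpha$ stays between two positive constants.
2. $R$ is invariant under global $\pi$ rotations about $x$ and $z$, so it has no single-spin terms.
3. For some $\eta>0$, each Pauli string in $R$ with extreme sites $l<m$ has a coefficient $O(e^{-\alpha[\Gamma+Z(l,m)+\eta]})$.

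The constants may depend on the positions, but not on $\alpha$. Initially $R=0$.

*One step to all orders.*— Write $e^{\alpha\Gamma}H=H_0+V$, with $H_0=e^{\alpha\Gamma}h_{ij}$. The singlet of $H_0$, with projector $P$ and energy $E_0$, has a gap bounded below. The norm $\|V\|$ is exponentially small in $\alpha$.

We use the Schrieffer–Wolff transformation [18]. For small $\|V\|$ there is a unitary $1+O(\|V\|)$ that makes $H_0+V$ block diagonal with respect to $P$. The result is a convergent series in $V$. Its $k$th order term is a finite sum of nested commutators of $k$ factors $V$, into which two linear maps are inserted: the block diagonal part, and

$$\mathcal L(X)=\mathcal GXP-PX\mathcal G,\qquad\mathcal G=(1-P)(H_0-E_0)^{-1}.$$

Both maps are bounded and act only on the spins $i,j$. The map $\mathcal L$ annihilates operators that involve neither spin. The transformation respects the $\pi$ rotations. The new Hamiltonian is the singlet block.

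Orders beyond a sufficiently large fixed $k$ are smaller than every bound required of the new $R$. Finitely many terms remain. Take one of them, built from strings that span intervals $I_1,\dots,I_k$, and suppose that it contributes to a string with extreme sites $l<m$.

Operators with disjoint supports commute, so the $I_t$ and $[i,j]$ together cover $[l,m]$. The contribution is $O(e^{-\alpha(\Gamma+\sum c_t)})$. Here $c_t=\zeta(I_t)$ for a pair coupling, and $c_t=Z(I_t)+\eta$ for a string of $R$. Thus $\sum c_t\ge Z(l,m)$.

Let $\Gamma'>\Gamma$ and $Z'$ refer to the next step. Deleting $i,j$ from a path between $l$ and $m$ gives a path of the new chain, with $p\ge1$ links. By Eq. (4), the sum of $\ln\tilde r-\Gamma$ along the new path is at most the sum of $\zeta$ along the old one. It is strictly smaller if the old path visits exactly one of $i,j$. The old sum is therefore at least $Z'(l,m)+p(\Gamma'-\Gamma)$, and

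$$\Gamma+\sum_tc_t\ge\Gamma'+Z'(l,m).\tag{D2}$$

Equality requires that no factor comes from $R$. It also requires that the $I_t$ are exactly the links of a path, apart from $[i,j]$, since dropping or shortening an interval strictly lowers its cost. Finally, this path must have $p=1$ and visit both or neither of $i,j$.

Only two terms meet these conditions: the first order term $h_{lm}$, and the second order cross term of $h_{li}$ and $h_{jm}$ with $l<i<j<m$. The latter is the standard SDRG term [2], which gives

$$\tilde J^x_{lm}=J^x_{lm}+\frac{J^x_{li}J^x_{jm}}{J^x_{ij}+J^z_{ij}},\qquad\tilde J^z_{lm}=J^z_{lm}+\frac{J^z_{li}J^z_{jm}}{2J^x_{ij}}.$$

These couplings satisfy property 1 with the distances of Eq. (4). All other terms satisfy Eq. (D2) strictly, and they form the new $R$. This closes the induction.

*Proof of Theorem 4(a).*— While $r_{ij}<\rho_T$, the triplet block lies above the singlet block by an energy much larger than $T$, and the unitary tends to the identity. The Gibbs state therefore approaches the product of the singlet and the Gibbs state of the new Hamiltonian.

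Once all distances exceed $\rho_T$, Eq. (D1) gives $\|H\|/T\to0$, and the remaining spins are free. The Zeeman term commutes with the Hamiltonian (2), so it only reweights the state by $e^{b\sum S^z}$. For the ground state, continue the induction until no spin is left.

*Proof of Theorem 4(b).*— Cut a chain of $N$ spins into clusters at all gaps larger than $\rho_T$. Let $W$ contain the couplings between clusters. Its disorder average obeys

$$\frac{\overline{\|W\|}}{NT}\le\sum_{k\ge1}\overline{(\rho_T/\ell_{0k})^\alpha\,\theta(\ell_{0k}-\rho_T)}.$$

The right side is independent of $N$. Since $\ell_{0k}\ge k$, it tends to zero by dominated convergence.

Let $\omega$ be the Gibbs state, $\omega_c$ its restriction to the cluster $c$, and $\omega_c^0$ the Gibbs state of the isolated cluster. The relative entropy satisfies

$$\Big[\sum_cS(\omega_c)-S(\omega)\Big]+\sum_cS(\omega_c\|\omega_c^0)=S\Big(\omega\,\Big\|\bigotimes_c\omega_c^0\Big)\le\frac{2\|W\|}T.$$

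Both terms on the left are nonnegative, so each vanishes per spin as $\alpha\to\infty$, uniformly in $N$. By Pinsker's inequality, $\omega_c$ approaches $\omega_c^0$ on average over the clusters.

The cluster sizes have a geometric distribution that does not depend on $\alpha$. Large clusters therefore contain an arbitrarily small fraction of the spins. On clusters of bounded size, entropy and magnetization are continuous functions of the state, and part (a) applies. The surviving spins of the isolated clusters are those of the infinite chain. The law of large numbers now gives Eq. (9). ∎

## Appendix E: Singlet Flow at Finite Power Exponent

The rule in Proposition 3 is $\tilde J_{lm}=J_{lm}+a_lb_m/\Omega$ for $l<i<j<m$, where

$$a_l=J_{li}-J_{lj},\qquad b_m=J_{jm}-J_{im}.$$

We show that it preserves two properties of $J=\ell^{-\alpha}$:

1. $J_{lm}$ is positive and decreases strictly when $[l,m]$ is enlarged.
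2. $J_{lm}-J_{l'm}\ge J_{lm'}-J_{l'm'}$ for $l'<l<m<m'$.

These properties imply that $0<a_l,b_m<\Omega$, that $a_l$ is nondecreasing in $l$, and that $b_m$ is nonincreasing in $m$. Moreover, $\tilde J_{lm}<J_{lj}+a_l=J_{li}$, and likewise $\tilde J_{lm}<J_{jm}$. Together, these facts preserve property 1.

For property 2, suppose first that the removed pair lies between $l$ and $m$. The difference of the two sides then gains $(a_l-a_{l'})(b_m-b_{m'})/\Omega\ge0$. If the pair lies between $m$ and $m'$, then

$$\tilde J_{lm'}-\tilde J_{l'm'}\le(J_{lj}-J_{l'j})+(a_l-a_{l'})=J_{li}-J_{l'i}\le J_{lm}-J_{l'm}.$$

The remaining case is symmetric.

Thus the strongest coupling is always adjacent, and $r=J^{-1/\alpha}$ obeys $\tilde r>\max(R_L,R_R)$. Couplings only increase, so $r\le\ell$. The distance of a bond is a homogeneous function of degree one of the gaps inside it.

Appendix B and steps 1 and 2 of Appendix C use only these facts. Equation (C3) then proves Proposition 3. ∎
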